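\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\bP}{\mathbb P}
\newcommand{\bG}{\mathbb G}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}

\begin{document}

\title[Arrangements and strata of genus three]{Arrangement complements and the
cohomology of strata of differentials of genus three}
\author{Claude}
\date{Autonomous unpublished manuscript}

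\begin{abstract}
We give a short proof of the theorem of Devkota and Lee that the multi-scale
compactifications of $\cH(4)$, $\cH(2,2)$ and $\cH(3,1)$ have the
Chow--K\"unneth generation property. Each connected component is the image of
a blown-up wonderful model of a hyperplane or toric arrangement, so no
boundary stratum has to be listed or studied separately. We also recover the
generation of the Chow and cohomology rings by boundary strata. Both arguments
apply to the further stratum $\cH(2,1,1)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a partition $\mu=(m_1,\dots,m_n)$ of $2g-2$. The stratum $\cH(\mu)$ is the
moduli stack of smooth pointed curves $(C;z_1,\dots,z_n)$ of genus $g$ such
that $\sum m_iz_i$ is the divisor of a holomorphic differential. Thus the
zeros are labelled and the differential is taken up to scale. The connected
components were classified by Kontsevich and Zorich \cite{KZ}. In genus three,
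$\cH(3,1)$ and $\cH(2,1,1)$ are connected, while $\cH(4)$ and $\cH(2,2)$ each
have a hyperelliptic and an odd component. Bainbridge, Chen, Gendron,
Grushevsky and M\"oller \cite{BCGGM} embedded $\cH(\mu)$ in the space
$\overline\cH(\mu)$ of multi-scale differentials, a smooth proper
Deligne--Mumford stack whose boundary has normal crossings.

In general $\overline\cH(\mu)$ carries odd and non-tautological cohomology
\cite{CDGM}. In low genus one can hope to rule this out by the Chow--K\"unneth
generation Property (CKgP), as Canning and Larson \cite{CL} did for
$\overline\cM_{g,n}$. Devkota and Lee \cite{DL} achieved this for $\mu=(4)$,
$(2,2)$ and $(3,1)$. They enumerate level graphs, parameterize the meromorphic
and residueless strata at the vertices one at a time, and assemble the pieces
by analyzing prong-matchings and proving a Leray--Hirsch theorem for Chow
groups. We show that all of these steps can be avoided.

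\medskip
\noindent\textbf{Convention:} We work over $\bC$, and Chow and cohomology
groups have rational coefficients. We write $\cH$ for a connected component of
$\cH(\mu)$, $\overline\cH$ for its closure in $\overline\cH(\mu)$, and $X$ for
the coarse space of $\overline\cH$.

\subsection{Main results}

\begin{theorem}\label{thm:main}
For $\mu=(4)$, $(2,2)$, $(3,1)$ and $(2,1,1)$, the stack $\overline\cH(\mu)$
has the CKgP.
\end{theorem}

\begin{corollary}\label{cor:main}
For these $\mu$ and every component $\overline\cH$, the cycle class map
$CH^*(\overline\cH)\to H^*(\overline\cH)$ is an isomorphism, and the classes
of the boundary strata generate this ring.
\end{corollary}

For the first three signatures these are the main results of \cite{DL}. The
signature $(2,1,1)$ is left open there, apart from a remark on the quotient by
the exchange of the simple zeros.

\subsection{Idea of the proof and outline of the paper}

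By an \emph{arrangement complement} we mean one of the following:
\begin{itemize}
\item the complement in $\bP^d$ of finitely many hyperplanes with no common
point;
\item the complement in $\bG_m^d$ of finitely many hypersurfaces $\{\chi=1\}$,
where the $\chi$ are non-trivial characters.
\end{itemize}
Theorem~\ref{thm:main} follows from a criterion which holds in every genus and
whose hypothesis concerns only the open stratum.

\begin{theorem}\label{thm:criterion}
If an arrangement complement $U$ has a dominant morphism to the stack $\cH$,
then $\overline\cH$ has the CKgP.
\end{theorem}

The reason is that $U$ has a normal crossing compactification whose strata are
open subsets of affine spaces. Blowing up closed strata preserves this
feature, and finitely many such blow-ups make the map to $X$ regular. The CKgP
then descends to $X$.

The ingredients have the following origins. The description of the open genus
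three strata by arrangements is due to Looijenga \cite{Lo} and
Looijenga--Mondello \cite{LM}. The compactifications are the wonderful models
of De Concini--Procesi \cite{DP} and De Concini--Gaiffi \cite{DG}. The closest
precedent for our strategy is the work of Casalaina-Martin and Laza
\cite{CML}, who resolve maps to $\overline M_g$ by combining a Weyl cover, a
wonderful blow-up and the extension theorem of de Jong and Oort. Our
additional blow-ups are a version of the orderly blow-up of \cite{BCGGM}; see
also \cite{CGHMS}. In genus zero, multi-scale spaces were related to wonderful
models in \cite{DRZ}. Our contribution is to combine these tools so that they
replace the study of the boundary.

Section~\ref{sec:background} states the results that we quote.
Section~\ref{sec:cubics} constructs the arrangement complements, and
Section~\ref{sec:extension} proves Theorems~\ref{thm:criterion}
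and~\ref{thm:main}. Section~\ref{sec:generation} is needed only for
Corollary~\ref{cor:main}.

\section{Background}\label{sec:background}

Given a normal crossing divisor in a smooth variety or stack, its
\emph{strata} are the connected components of the loci where exactly $c$ local
branches meet, for $c\ge0$. Their closures are the \emph{closed strata}.

\subsection{Multi-scale compactification}

The space $X$ is a normal projective variety \cite{BCGGM,CGHMS}, and it
inherits strata from $\overline\cH$. We use three features of the construction
in \cite{BCGGM}.

\begin{enumerate}
\item[(M1)] A point of $X$ is represented by a stable pointed curve, an
ordering of its components into levels, a non-zero meromorphic differential on
each component, and a prong-matching. The curve, the levels, and the
differentials up to one scalar per level determine the point up to finitely
many choices.
\item[(M2)] Consider a family of stable pointed curves over a disc, smooth for
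$\tau\ne0$, with differentials $\omega_\tau$ of type $\mu$ for $\tau\neq0$.
Suppose that $\tau^{-\ell_F}\omega_\tau$ has a finite non-zero limit $\eta_F$
on each component $F$ of the central fiber. Then the limit in $X$ consists of
the central fiber, the levels given by the integers $\ell_F$ (larger means
lower), the differentials $\eta_F$, and some prong-matching.
\item[(M3)] The number of boundary branches through a point is the number of
levels below the top plus the number of nodes whose two sides are on the same
level. The dual graph with its levels is constant along each stratum.
\end{enumerate}

\subsection{Chow--K\"unneth generation Property}\label{sec:ckgp}

A stack $Z$ has the CKgP if $CH_*(Z)\otimes CH_*(T)\to CH_*(Z\times T)$ is
onto for every finite type stack $T$ that is stratified by quotient stacks. We
use the following formal properties \cite[\S3]{CL}, \cite[\S4]{CLP}.
\begin{enumerate}
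\item A variety with a finite stratification by open subsets of affine spaces
has the CKgP.
\item The CKgP descends along proper surjective morphisms of varieties.
\item A Deligne--Mumford stack has the CKgP if its coarse space does.
\item For a smooth proper Deligne--Mumford stack with the CKgP, the cycle
class map is an isomorphism.
\end{enumerate}

\subsection{Two results on normal crossing divisors}

Let $D$ be a simple normal crossing divisor in a smooth variety $Y$.

\begin{theorem}[de Jong--Oort \cite{dJO}; see {\cite[Theorem A]{Mo}} for
pointed curves]\label{thm:djo}
If a family of smooth pointed curves of genus $g\geq2$ over $Y\setminus D$
extends to a stable family over the generic points of $D$, then it extends to
a stable family over $Y$.
\end{theorem}

\begin{theorem}[Principalization of monomial ideals \cite{Go}]\label{thm:go}
Let $A_1,A_2$ be effective divisors supported on $D$. The ideal
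$\cO(-A_1)+\cO(-A_2)$ becomes invertible after finitely many blow-ups of
closed strata, where $D$ is replaced by its preimage at each step.
\end{theorem}

\section{Plane cubics and strata of differentials in genus 3}\label{sec:cubics}

Let $\mu$ be as in Theorem~\ref{thm:main}. Put $\cV=\cH$ if $\cH$ is a
hyperelliptic component. Otherwise let $\cV\subset\cH$ be the dense open locus
of non-hyperelliptic curves. The next statement is essentially contained in
\cite{Lo,LM}. We include the construction because we need an actual family
with labelled zeros. Only its dominance is used for Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:cover}
There is a finite \'etale surjection $U\to\cV$ from an arrangement complement.
\end{proposition}

\subsection{The hyperelliptic components}

Take $k=7$ for $\mu=(4)$ and $k=8$ for $\mu=(2,2)$. The space $U=M_{0,k+1}$ of
configurations $(u_1,\dots,u_k,\infty)$ with $u_1=0$ is the complement of the
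hyperplanes $u_i=u_j$ in $\bP^{k-2}$. Normalizing $u_2=1$, we get a family of
curves
\begin{equation}\label{eq:hyp}
y^2=\prod_{i=1}^k(x-u_i)
\end{equation}
on which $dx/y$ has type $\mu$. For $k=8$ the two zeros are labelled by
$y/x^4=\pm1$. The map $U\to\cH$ is a finite \'etale surjection, since $\cH$ is
a $\bZ/2$-gerbe over $[U/S_k]$ for $k=7$ and equals $[U/S_k]$ for $k=8$.

\subsection{The other components}

We recall some classical facts \cite[Chapter 8]{Do}. The double covers
$P\to\bP^2$ branched along smooth quartics $C$ are the del Pezzo surfaces of
degree two. These are exactly the blow-ups of a plane in seven distinct points
$p_1,\dots,p_7$, no three on a line and no six on a conic. Any $(-1)$-curve
can be taken as the last of the exceptional curves $E_1,\dots,E_7$. The
anticanonical curves $A\subset P$ are the preimages of lines $L$, so they
correspond to the canonical divisors $L\cap C$.

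Over a point of multiplicity $m$ in $L\cap C$, the curve $A$ has local
equation $w^2=x^m$. This gives the second column of the table below. The last
two columns define an irreducible plane cubic $N$ and an integer $r$.
\[
\begin{array}{c|l|l|c}
\mu & A & N & r\\ \hline
(2,1,1) & \text{irreducible with a node} & \text{nodal} & 7\\
(3,1) & \text{irreducible with a cusp} & \text{cuspidal} & 7\\
(2,2) & \text{two $(-1)$-curves meeting at two points} & \text{nodal} & 6\\
(4) & \text{two tangent $(-1)$-curves} & \text{cuspidal} & 6
\end{array}
\]
The cubic $N$ is unique up to projective equivalence. With a flex as origin,
its smooth locus is the group $G=\bG_m$ or $G=\bG_a$. Writing $G$ additively,
let $U_0\subset G^r$ be the set of $(u_1,\dots,u_r)$ with
\begin{equation}\label{eq:roots}
u_i\ne u_j\quad(i\ne j),\qquad \sum_{i\in I}u_i\ne0\quad(|I|=3\text{ or }6).
\end{equation}
For $u\in U_0$ put $p_i=u_i$, and if $r=6$ let $p_7$ be the singular point of
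$N$. These seven points are in general position. For the smooth points this is
\eqref{eq:roots}, and a line or conic through the singular point meets $N$ in
at most one or four further points, respectively. On the blow-up $P$, the
cubic $N$ defines an anticanonical curve $A$. It is the strict transform of
$N$, together with $E_7$ when $r=6$. By the table, we obtain a family over
$U_0$ of smooth quartics with a canonical divisor of type $\mu$.

Conversely, start from such a quartic and divisor, and choose disjoint
$(-1)$-curves $E_1,\dots,E_7$ on $P$, with $E_7\subset A$ if $r=6$. Contract
them. Since $A\cdot E_i=1$, the image of $A$ is a copy of $N$ on which
$p_1,\dots,p_r$ are smooth points. If $r=6$, then $p_7$ is its singular point.

Both constructions work in families, and the finitely many choices of
$(E_1,\dots,E_7)$ are locally constant in a family of del Pezzo surfaces.
Hence $U_0/\operatorname{Aut}(\bP^2,N)$ is a finite \'etale cover of the stack
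$\cV'$ of smooth quartics with an unlabelled canonical divisor of type $\mu$.

If $N$ is cuspidal, then $\cV=\cV'$, and $\operatorname{Aut}(\bP^2,N)=\bG_m$
acts on $\bG_a$ by scaling. We take the hyperplane arrangement complement
$U=U_0/\bG_m\subset\bP^{r-1}$.

If $N$ is nodal, then $\operatorname{Aut}(\bP^2,N)$ is finite, and it remains
to label the two zeros of equal order. For $\mu=(2,2)$ they correspond to the
two branches of $N$ at the node. We order the branches and take $U=U_0$. For
$\mu=(2,1,1)$ they are the smooth ramification points of $A\to L$. This map is
given by $\cO_N(3)(-\sum p_i)$, so in multiplicative notation they are the
solutions of $x^2u_1\cdots u_7=1$. We let $U$ be the preimage of $U_0$ under
the isogeny $u_i=v_i^2$, and label the solutions as $\pm(v_1\cdots v_7)^{-1}$.
In the two cases, $u\mapsto u^{-1}$ and $v_1\mapsto-v_1$ respectively exchange
the labels, so both labellings occur. This proves
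Proposition~\ref{prop:cover}.\qed

\section{Wonderful models and the multi-scale compactification}
\label{sec:extension}

\subsection{Compactifying an arrangement complement}

Call a smooth projective compactification $Y$ of $U$ \emph{good} if
$Y\setminus U$ is a simple normal crossing divisor and
\begin{enumerate}
\item[(a)] every stratum is isomorphic to an open subset of an affine space;
\item[(b)] near every point, each boundary component has a local equation
which is an invertible regular function on all of $U$.
\end{enumerate}
Condition (b) is used only in Section~\ref{sec:generation}.

\begin{lemma}\label{lem:good}
Every arrangement complement has a good compactification. The blow-up of a
good compactification along a closed boundary stratum is good.
\end{lemma}

\begin{proof}
We use the construction of \cite{DP,DG} and argue by induction on $d=\dim U$.
In the hyperplane case put $Y_0=\bP^d$. In the toric case let $Y_0$ be a
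smooth projective toric variety on which each of the characters $\chi$ extends
to a morphism to $\bP^1$. On the chart $\bA^j\times O$ around a torus orbit
$O$, each $\chi$ either equals $0$ or $\infty$ along $O$, or is pulled back
from a character of $O$.

Stratify $Y_0$ by the connected components of the loci lying on a given set of
components of $Y_0\setminus U$. Each stratum $Z$ is open in an affine space or
in a translate of a subtorus of an orbit. Along $Z$, the boundary is
analytically locally the product of $Z$ with an arrangement $\cA$ of
hyperplanes in a vector space $V$, whose only common point is the origin. (In
the toric case, use logarithmic coordinates on $O$.) Translation identifies
the normal bundle of $Z$ and its hyperplanes with $Z\times(V,\cA)$ globally.

Let $Y$ be obtained by blowing up the strict transforms of the closures of all
boundary strata, in order of increasing dimension. The first blow-up that
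affects $Z$ replaces it by $Z\times\bP(V)$. Near this divisor the pair is
locally $Z\times(\bP(V),\bP\cA)\times(\bC,0)$, and the later blow-ups are
those of the same procedure for $(\bP(V),\bP\cA)$. By induction, $Y$ is smooth
with simple normal crossing boundary, and its strata over $Z$ are products of
$Z$ with open subsets of affine spaces. This gives (a).

If we blow up a closed stratum of a good compactification, each new stratum is
a $\bG_m^j$-torsor over an old one, for some $j\geq0$. The torsor is trivial
because the old stratum has trivial Picard group. So (a) persists.

Finally, (b) holds on $Y_0$, where the equations are ratios of linear forms,
characters, or functions $\chi-1$. Every center above is locally cut out by
the equations of some boundary components. The local equations after the
blow-up are therefore old ones or ratios of old ones, and (b) persists.
\end{proof}

\subsection{Extending the moduli map}

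Let $D$ be a simple normal crossing divisor in a smooth variety $Y$, and let
$\varphi\colon Y\setminus D\to\cH$ be any morphism.

\begin{lemma}\label{lem:local}
Let $y\in Y$, and let $t_1,\dots,t_c$ be local equations of the components of
$D$ through $y$. There are a Zariski neighborhood $B$ of $y$ and finitely many
Laurent monomials in the $t_i$ with the following property. If $B'$ is normal,
$B'\to B$ is a birational morphism, and each of the monomials defines a
morphism $B'\to\bP^1$, then $\varphi$ induces a morphism $B'\to X$.
\end{lemma}

\begin{proof}
Choose $B$ with $D\cap B=\{t_1\cdots t_c=0\}$, and let $\widetilde B\to B$ be
the cover $s_i^e=t_i$. It is smooth and has a single point over $y$. By stable
reduction in characteristic zero, for suitable $e$ the family of pointed
curves extends stably over the generic points of the divisors $s_i=0$. By
Theorem~\ref{thm:djo} it extends to a stable family $\cC\to\widetilde B$. The
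line bundle spanned by the differentials extends to $\widetilde B$ and is
trivial after shrinking $B$. A generator is a rational relative differential
$\omega$ on $\cC$, of type $\mu$ on the fibers away from $D$.

Let $\cC^\circ\subset\cC$ be the complement of the nodes and the marked
points. On $\cC^\circ$, the divisor of $\omega$ is supported on the smooth
divisors $s_i=0$. Let $v$ be a component of the fiber over $y$. The curve
$v\cap\cC^\circ$ is connected, so it meets exactly one component of each of
these divisors. Hence there is an $a_v\in\bZ^c$ such that
\[
\omega_v=s^{-a_v}\omega
\]
is regular and nowhere zero on an open neighborhood $W_v\subset\cC^\circ$ of
$v\cap\cC^\circ$. The complement of $\bigcup W_v$ in $\cC$ is proper over
$\widetilde B$ and has finite fiber over $y$. So after shrinking $B$, every
component of every fiber meets some $W_v$. We claim that the monomials
\[
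q_{vw}=t^{a_v-a_w}=(s^{a_v-a_w})^e
\]
have the required property.

Fix $b\in B'$, and let $(b,x)\in B'\times X$ lie in the closure of the graph
of $\varphi$. Then $x$ is the limit of $\varphi$ along a holomorphic arc
centered at $b$. After a base change the arc lifts to $\widetilde B$, and its
center $\tilde b$ is one of the finitely many points over the image of $b$. By
(M2), the curve underlying $x$ is $\cC_{\tilde b}$. If a component $F$ of this
curve meets $W_v$, then its differential is $\gamma_v\omega_v|_F$, where
$\gamma_v$ is the leading coefficient of $s^{a_v}$ along the arc. If another
component $F'$ meets $W_w$, then
\begin{equation}\label{eq:levels}
F\text{ is below, level with, or above }F'
\quad\text{as}\quad q_{vw}(b)=0,\ \ q_{vw}(b)\in\bC^*,\ \text{ or }\
q_{vw}(b)=\infty.
\end{equation}
In the middle case $(\gamma_v/\gamma_w)^e=q_{vw}(b)$.

By (M1), there are thus only finitely many $x$ for a given $b$. The closure of
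the graph is finite and birational over the normal variety $B'$, so it is
isomorphic to $B'$.
\end{proof}

\begin{proposition}\label{prop:extend}
After finitely many blow-ups of closed boundary strata of $Y$, the map
$\varphi$ extends to a morphism to $X$.
\end{proposition}

\begin{proof}
Cover $Y$ by finitely many neighborhoods $B$ as in Lemma~\ref{lem:local}. On
its own $B$, each monomial has divisor $A_1-A_2$, where $A_1$ and $A_2$ are
effective divisors on $Y$ supported on $D$. It defines a morphism to $\bP^1$
once $\cO(-A_1)+\cO(-A_2)$ becomes invertible. Apply Theorem~\ref{thm:go} to
the finitely many monomials in turn, and then apply Lemma~\ref{lem:local}.
\end{proof}

\subsection{Certifying CKgP}

\begin{proof}[Proof of Theorems~\ref{thm:criterion} and~\ref{thm:main}]
By Lemma~\ref{lem:good} and Proposition~\ref{prop:extend}, a dominant morphism
$U\to\cH$ extends to a morphism $f\colon Y\to X$ from a good compactification
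$Y$. It is proper and dominant, hence surjective. By properties (1), (2) and
(3) of \S\ref{sec:ckgp}, the CKgP holds for $Y$, then for $X$, and then for
$\overline\cH$. This proves Theorem~\ref{thm:criterion}.
Theorem~\ref{thm:main} follows by Proposition~\ref{prop:cover}.
\end{proof}

\begin{remark}
For $\mu=(1,1,1,1)$ the cubic $N$ is smooth, and $U_0$ is open in a power of
an elliptic curve. The construction then gives no arrangement complement in
our sense, and we make no claim about this stratum.
\end{remark}

\section{Generation by boundary strata}\label{sec:generation}

Let $U$ be as in Proposition~\ref{prop:cover} and $f\colon Y\to X$ as in the
preceding proof. Let $K\subset X$ be the closure of $\cH\setminus\cV$.

\subsection{Away from the hyperelliptic divisor}

\begin{lemma}\label{lem:span}
The group $CH_*(X)$ is spanned by closed strata and classes supported on $K$.
\end{lemma}

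\begin{proof}
By (a) and excision, $CH_*(Y)$ is spanned by closed strata, and $f_*$ is
surjective. Let $Z\subset Y$ be a stratum of codimension $c$ with
$f(Z)\not\subset K$. Take $z\in Z$ with $f(z)\notin K$, and let $c'$ be the
number of boundary branches of $\overline\cH$ through $f(z)$.

Let $Q$ be the intersection of $U$ with a small polydisc around $z$. The group
$\pi_1(Q)=\bZ^c$ injects into $\pi_1(U)$ by (b). It therefore injects into the
orbifold group $\pi_1(\cV)$, because $U\to\cV$ is a covering. This injection
factors through the local fundamental group of $\cV$ at $f(z)$, which contains
$\bZ^{c'}$ with finite index. So $c'\ge c$.

Thus $f(\overline Z)$ lies in a closed stratum of codimension at least $c$.
Since $\dim Y=\dim X$, the class $f_*[\overline Z]$ is zero or a multiple of
the class of that stratum.
\end{proof}

\subsection{The hyperelliptic divisor}

A canonical divisor on a hyperelliptic curve of genus three is a sum of two
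fibers of the double cover. So $K$ is empty unless $\cH$ is
$\cH^{\mathrm{odd}}(2,2)$ or $\cH(2,1,1)$, which we assume in this subsection.
Put $k=7$ or $k=8$ respectively. Then $\cH\setminus\cV$ is an irreducible
divisor, the image of the map
\[
\varphi\colon M_{0,k+1}\to\cH
\]
given by the differential $x\,dx/y$ on the curves \eqref{eq:hyp}. We call
$u_2,\dots,u_k$ the \emph{free points}. Permuting them does not change the
image in $X$.

\begin{lemma}\label{lem:class}
The class $[K]$ is a linear combination of boundary divisors.
\end{lemma}

\begin{proof}
The hyperelliptic divisor of $\cM_3$ has class $9\lambda$, so it suffices to
show that $\lambda=0$ on $\cH$. This is known \cite{Ch}, and here is a short
check. Let $\xi$ be the class of the line spanned by the differential. The
relative canonical class is $\xi+\sum m_i[z_i]$. Restricting it to $z_i$ gives
$\xi=(m_i+1)\psi_i$, and Mumford's formula gives
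$12\lambda=4\xi+\sum m_i\psi_i$. Since $h^0(z_1+z_2)=1$ throughout $\cH$,
evaluating differentials at $z_1$ and $z_2$ gives
$\lambda=\xi+\psi_1+\psi_2$. Hence $\lambda=\frac49\xi=\frac53\xi$ for
$\mu=(2,2)$, and $\lambda=\frac{17}{36}\xi=\frac{11}6\xi$ for $\mu=(2,1,1)$.
In both cases $\lambda=0$.
\end{proof}

\begin{lemma}\label{lem:hyp}
For every stratum $S\subset X$, the intersection $K\cap S$ is empty or
irreducible. The closures of these intersections span $CH_*(K)$.
\end{lemma}

\begin{proof}
Let $M_T\subset\overline M_{0,k+1}$ be the stratum with dual tree $T$. The
stable limit of \eqref{eq:hyp} at a point of $M_T$ is obtained from the
admissible double cover by contracting the components over those leaves of $T$
whose markings are exactly two free points. Let $\Gamma$ be its dual graph,
and let $\iota$ be the action of the hyperelliptic involution on $\Gamma$.

\emph{Step 1: $\Gamma$ determines $T$ up to permuting the free points.}
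The tree $T$ is $\Gamma/\iota$, where the midpoint of each edge reversed by
$\iota$ gives a leaf with two free points. The image of a vertex $v$ carries
no free point if $\iota v\neq v$. Otherwise it carries $2g_v+2-j_v$ of them,
where $g_v$ is the genus and $j_v$ counts the fixed half-edges and legs at
$v$. So it suffices to show that $\Gamma$ determines $\iota$.

The involution fixes the vertices of positive genus, permutes the legs in a
way prescribed by $\mu$, and acts by $-1$ on $H_1(\Gamma)$. Two such
involutions differ by an automorphism $\alpha$ which fixes these vertices and
the legs and acts trivially on $H_1(\Gamma)$. A standard argument shows that
$\alpha=1$. The Lefschetz formula gives $\chi(\Gamma^\alpha)=\chi(\Gamma)$.
After subdividing the edges, $\Gamma^\alpha$ is a non-empty subgraph, and by
stability every vertex outside it has valence at least two. If
$\Gamma^\alpha\ne\Gamma$, some edge outside $\Gamma^\alpha$ has an endpoint in
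it. There are then more edges than vertices outside $\Gamma^\alpha$, a
contradiction.

\emph{Step 2: the limits with given tree and levels.}
Cross-ratios give equations $t_1,\dots,t_c$, valid on a neighborhood $B$ of
all of $M_T$, for the boundary divisors containing $M_T$. Consider the vectors
$(a_v-a_w)/e$ from the proof of Lemma~\ref{lem:local}. They depend only on the
images of $v$ and $w$ in $T$, because the involution sends $\omega$ to
$-\omega$. They are locally constant, hence constant, along $M_T$. The
hyperplanes orthogonal to them cut $\mathbb R_{\ge0}^c$ into a fan $\Sigma$.
Let $B'\to B$ be the pullback of the corresponding toric modification of
$\bA^c$.

The preimage of $M_T$ in $B'$ is a union of products $M_T\times O_\sigma$,
where $O_\sigma$ is the torus orbit of a cone $\sigma\in\Sigma$. By
Lemma~\ref{lem:local}, $\varphi$ extends over this preimage. By
\eqref{eq:levels}, the level order is constant on $M_T\times O_\sigma$. We
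view it as a preorder $\preceq$ on the images in $T$ of the vertices of
$\Gamma$. It records the signs of all the $a_v-a_w$ on $\sigma$, so it
determines $\sigma$.

Let $K_{T,\preceq}\subset X$ be the set of limits of $\varphi$ along arcs
which are centered in $M_T$ and induce the order $\preceq$. It is the image of
$M_T\times O_\sigma$, so it is irreducible. By (M3) it lies in a single
stratum of $X$.

\emph{Step 3: conclusion.}
The sets $K_{T,\preceq}$ cover $K$. If two of them lie in the same stratum
$S$, their level graphs are isomorphic. By Step 1, the two pairs $(T,\preceq)$
then differ by a permutation of the free points, so the two sets coincide.
Hence each $K_{T,\preceq}$ is the whole of some $K\cap S$.

Proposition~\ref{prop:extend} gives a surjection $Y'\to K$, where $Y'$ is
obtained from $\overline M_{0,k+1}$ by blowing up closed strata. Condition (a)
holds for $\overline M_{0,k+1}$ and persists under these blow-ups, so the
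closed strata span $CH_*(Y')$. Near $M_T$ the modification $Y'$ is given by a
fan, which refines $\Sigma$ because the monomials $q_{vw}$ are morphisms on
$Y'$. So each stratum of $Y'$ maps onto some $M_T\times O_\sigma$, and thus
onto some $K\cap S$. The second assertion follows by pushing forward.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The cycle class map is an isomorphism by Theorem~\ref{thm:main} and property
(4) of \S\ref{sec:ckgp}. Let $R\subset CH^*(\overline\cH)=CH_*(X)$ be the
subalgebra generated by the closed strata. If $K$ is empty, then
Lemma~\ref{lem:span} shows that $R$ is the whole ring.

Otherwise, by Lemmas~\ref{lem:span} and~\ref{lem:hyp}, it is enough to show
that $[\overline{K\cap S}]\in R$ for each stratum $S$ meeting $K$. This is
clear if $S\subset K$. If not, then since $K\cap S$ is irreducible, the
product $[K]\cdot[\overline S]$ is a positive multiple of
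$[\overline{K\cap S}]$ plus a combination of components of
$\overline S\setminus S$. These components are closed strata, and $[K]\in R$
by Lemma~\ref{lem:class}. Hence $[\overline{K\cap S}]\in R$.
\end{proof}

\end{document}
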